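\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Hyperbolic Strichartz estimates on waveguides]{Global mixed-norm Strichartz estimates for hyperbolic Schr\"odinger equations on $\R\times\T$ and on waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the hyperbolic Schr\"odinger flow on $\R\times\T$ satisfies
\[
\|e^{it(\partial_x^2-\partial_y^2)}\phi\|_{\ell^{2q}_\gamma L^q_t([\gamma,\gamma+1];L^r(\R\times\T))}\lesssim\|\phi\|_{L^2},\qquad \tfrac1q+\tfrac1r=\tfrac12,\quad 2\le r<6 .
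\]
Deng, Fan and Zhao proved the case $r=4$ on one time interval and conjectured its global form. We then consider general quadratic symbols on $\R^m\times\T^n$. For nondegenerate rational symbols and $n\ne3,4$, the critical estimate holds without derivative loss if and only if there is no closed null geodesic. Finally, for every symbol of the form $\sum\pm\xi_i^2+\sum\pm k_i^2$ and every $p\ge 2$, we find the exact order of the derivative loss in $L^p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and Motivations}
Let $\square=\partial_x^2-\partial_y^2$ on $\R\times\T$. The solution of
\[
i\partial_tu+\square u=0,\qquad u(0)=\phi\in L^2(\R\times\T)
\]
is written $e^{it\square}\phi$. On $\R^2$ the same equation has $L^q_tL^r$ estimates whenever $\frac1q+\frac1r=\frac12$ and $2\le r<\infty$, see \cite{KT}. We ask which of them survive when one variable is periodic. A wave that is constant in $y$ disperses in only one direction, so for long times we use the norms of Hani and Pausader \cite{HP},
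\[
\|u\|_{\ell^\sigma L^qL^r}=\Big(\sum_{\gamma\in\Z}\|u\|^\sigma_{L^q([\gamma,\gamma+1];L^r)}\Big)^{1/\sigma}.
\]

For the elliptic equation on $\R\times\T$, Takaoka and Tzvetkov \cite{TT} proved the local $L^4$ estimate with $L^2$ data, and Barron, Christ and Pausader \cite{BCP} proved its $\ell^8$ version. On $\R^m\times\T^n$, Barron \cite{Barron} obtained the global estimate at $q=r=2+\frac4{m+n}$ with an $\varepsilon$ loss of derivatives. Yang \cite{Yang} showed that removing this loss is equivalent to a subcritical estimate on $\T^n$, and removed it for $m\ge n$ and for $\R\times\T^2$. The remaining dimensions are covered by \cite{LSD}.

For $\square$, Ba\c{s}ako\u{g}lu, Sun, Tzvetkov and Wang \cite{BSTW} proved the scale-invariant $L^p$ estimates for $p>4$. Deng, Fan and Zhao \cite{DFZ} then reached the critical exponent:
\begin{equation}\label{eq:DFZ}
\|e^{it\square}\phi\|_{L^4([0,1]\times\R\times\T)}\lesssim\|\phi\|_{L^2}.
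\end{equation}
By interpolation, \eqref{eq:DFZ} gives the admissible pairs with $r\le4$, locally in time. They conjectured the $\ell^8$ version of \eqref{eq:DFZ} and asked for the sharp exponents on $\R^m\times\T^n$. Cen and Zhang \cite{CZ} answered one case of the second question: for $\partial_x^2+\partial_{y_1}^2-\partial_{y_2}^2$ on $\R\times\T^2$, the $L^{10/3}$ estimate loses exactly $N^{1/5}$ at frequency $N$. They left open the size of the constant on time intervals of length $N^{-1}<T<1$.

\subsection{Statement of main results}
Our first result extends \eqref{eq:DFZ} to all times and to all admissible pairs with $r<6$.

\begin{theorem}[Mixed-norm estimates on the cylinder]\label{thm:1}
Let $2\le r<6$ and $\frac1q+\frac1r=\frac12$. Then
\[
\|e^{it\square}\phi\|_{\ell^{2q}L^qL^r}\lesssim_r\|\phi\|_{L^2(\R\times\T)} .
\]
For $r>2$, the local exponent $q$ cannot be increased and the summation exponent $2q$ cannot be decreased.
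\end{theorem}

\begin{remark}
The case $r=4$ is the conjecture of \cite[Remark 1.2]{DFZ}. The lifting theorem in \cite{Yang} adds Euclidean variables one at a time and appears insensitive to their signs, so it should give another proof of this diagonal case. The estimates with $4<r<6$ are stronger, since each of them implies the diagonal one by interpolation. We do not obtain a lossless estimate for $r\ge6$; see Remark \ref{rem:six}.
\end{remark}

Now let $m,n\ge1$, $d=m+n$ and $M=\R^m\times\T^n$. For a real quadratic form
\[
Q(\xi,k)=\xi\cdot A\xi+2\xi\cdot Bk+k\cdot Ck,\qquad(\xi,k)\in\R^m\times\Z^n,
\]
with $A,C$ symmetric, let $U_Q(t)$ be the Fourier multiplier $e^{-2\pi itQ}$ on $M$. If $A$ is invertible, put $G=C-B^{\mathsf T}A^{-1}B$. The relevant condition on $Q$ is
\begin{equation}\label{eq:N}
\det A\ne0\qquad\text{and}\qquad\inf_{k\in\Z^n\setminus\{0\}}|G(k)|>0 .
\end{equation}
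When \eqref{eq:N} holds, we call $G$ \emph{exceptional} if it is indefinite and either $n\in\{3,4\}$, or $n=2$ and $G$ is not a multiple of a rational form. With each $r\ge2$ we associate the exponents
\begin{equation}\label{eq:exp}
\alpha=\frac12-\frac1r,\qquad\frac2q=d\alpha,\qquad\frac2\sigma=m\alpha .
\end{equation}
Thus $q=r$ at $r=p_d:=2+\frac4d$, and $q<r$ for $r>p_d$.

\begin{theorem}[General quadratic symbols]\label{thm:2}\leavevmode
\begin{enumerate}
\item[(a)] If $U_Q$ maps $L^2(M)$ boundedly to $L^1([0,1];L^r(M))$ for some $r>2$, then \eqref{eq:N} holds.
\item[(b)] Suppose that \eqref{eq:N} holds and $G$ is not exceptional. If $2\le r<2+\frac4n$ and $q>2$, then
\begin{equation}\label{eq:main}
\|U_Q(t)\phi\|_{\ell^\sigma L^qL^r}\lesssim_{Q,r}\|\phi\|_{L^2(M)}.
\end{equation}
\item[(c)] Let $n\notin\{3,4\}$ and let $Q$ be rational and nondegenerate. Then $U_Q$ maps $L^2(M)$ boundedly to $L^{p_d}([0,1]\times M)$ if and only if the flat metric $Q^{-1}$ on $M$ has no closed null geodesic.
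\end{enumerate}
\end{theorem}

\begin{remark}
For $n=1$ and for $n\ge5$ there are no exceptional forms, so (a) and (b) classify all real symbols. The theorem also shows that opposite signs in the periodic variables need not cause a loss. On $\R\times\T^2$, the operator $\partial_x^2+\partial_{y_1}^2-2\partial_{y_2}^2$ satisfies the lossless $L^{10/3}$ estimate, in contrast with the operator of \cite{CZ}.
\end{remark}

For the standard signatures we determine the loss exactly. Let $P_{\le N}$ be the Fourier projection to $[-N,N]^d$, and let $S_p(N,T)$ be the norm of $U_Q(t)P_{\le N}$ from $L^2(M)$ to $L^p([0,T]\times M)$.

\begin{theorem}[Sharp loss in every signature]\label{thm:3}
Let $Q=\sum_{i\le m}\pm\xi_i^2+\sum_{i\le n}\pm k_i^2$ with arbitrary signs. Let $\nu$ be the smaller of the numbers of plus and minus signs among the $k_i^2$. Then for $N\ge1$,
\begin{align}
S_p(N,1)&\sim N^{\nu(\frac12-\frac1p)}+N^{\frac d2-\frac{d+2}p},&&2\le p\le\infty,\label{eq:3a}\\
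S_{p_d}(N,T)&\sim(1+NT)^{\frac\nu{d+2}},&&N^{-2}\le T\le1.\label{eq:3b}
\end{align}
\end{theorem}

\begin{remark}
Formula \eqref{eq:3a} answers the higher-dimensional question of \cite{DFZ} for these operators, with no $\varepsilon$ or logarithm. With $d=3$ and $\nu=1$, formula \eqref{eq:3b} settles the regime left open in \cite{CZ}.
\end{remark}

\subsection{Organization of the rest of this paper}
In Section \ref{sec:2} we deduce a time-averaged dispersive estimate on $M$ from a periodic Strichartz estimate, and prove Theorem \ref{thm:1}. Section \ref{sec:3} proves Theorem \ref{thm:2}, including the periodic estimate for indefinite binary forms that it requires. Theorem \ref{thm:3} is proved in Section \ref{sec:4}. Section \ref{sec:5} lists the cases that remain open.

\subsection{Notations}
We put $\T=\R/\Z$ and $e(z)=e^{2\pi iz}$. Points of $M$ are written $(x,y)$. A quadratic form and its symmetric matrix are denoted by the same letter, and $U_A$, $U_G$ are the corresponding flows on $\R^m$ and $\T^n$. Constants in $\lesssim$ and $\sim$ may depend on the form and on the exponents. Multiplying a form by a nonzero constant only rescales time, so it does not affect the validity of a lossless estimate.

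\section{Mixed-norm Strichartz estimates: Proof of Theorem \ref{thm:1}}\label{sec:2}

Let $\cP(G,r)$ be the norm of $U_G$ from $L^2(\T^n)$ to $L^r([0,1]\times\T^n)$. We quote the following result. The case $n=1$, which is all that Theorem \ref{thm:1} needs, is due to Deng, Fan, Guo, Guo and Luo \cite[Corollary 1.2]{DFGGL}. The general case is in \cite{LSD}.

\begin{lemma}[\cite{DFGGL,LSD}]\label{lem:per}
If $G$ is definite and $2\le r<2+\frac4n$, then $\cP(G,r)<\infty$.
\end{lemma}

The main result of this section makes no assumption on signs.

\begin{proposition}\label{prop:lift}
Suppose that $\det A\ne0$ and that the exponents \eqref{eq:exp} satisfy $2<q<r<\infty$. Then
\[
\|U_Q(t)\phi\|_{\ell^\sigma L^qL^r}\lesssim\cP(G,r)\|\phi\|_{L^2(M)} .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Here $m=n=1$ and $\sigma=2q$. For $4<r<6$ apply Proposition \ref{prop:lift} and Lemma \ref{lem:per}. For $2\le r\le4$ interpolate with the $\ell^\infty L^\infty L^2$ bound.

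For optimality, first take $\widehat\phi=\mathbf 1_{[-N,N]^2}$. Then $|u|\gtrsim N^2$ for $|t|\le cN^{-2}$ and $|x|,|y|\le cN^{-1}$. A local $L^{\tilde q}L^r$ bound therefore forces $N^{2\alpha-2/\tilde q}\lesssim1$, so $\tilde q\le q$. Next take $\widehat\phi=\mathbf 1_{[-\varepsilon,\varepsilon]\times\{0\}}$. Then $|u|\gtrsim\varepsilon$ for $|t|\le c\varepsilon^{-2}$ and $|x|\le c\varepsilon^{-1}$. An $\ell^{\tilde\sigma}$ bound forces $\varepsilon^{\alpha-2/\tilde\sigma}\lesssim1$, so $\tilde\sigma\ge2q$.
\end{proof}

We turn to Proposition \ref{prop:lift}. We have $Q(\xi,k)=A(\xi+A^{-1}Bk)+G(k)$. The measure-preserving map $(x,y)\mapsto(x,y+B^{\mathsf T}A^{-1}x)$ of $M$ therefore conjugates $U_Q$ to $U_A\otimes U_G$. From now on we assume $U_Q=U_A\otimes U_G$ whenever $A$ is invertible. We write $\cP=\cP(G,r)$.

The first lemma, with its proof, is taken from \cite[Section 2.1]{Yang}.

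\begin{lemma}\label{lem:short}
For every interval $I$ of length $h\le1$,
\[
\|U_G(t)g\|_{L^r(I\times\T^n)}\lesssim\cP\,h^{\frac1r-\frac{n\alpha}2}\|g\|_2 .
\]
\end{lemma}

\begin{proof}
Let $L=\lfloor h^{-1/2}\rfloor$. We may assume $I\subset[0,L^{-2}]$. Write $g=\sum_be(b\cdot y)g_b(Ly)$ with $b\in\{0,\dots,L-1\}^n$, so that $\sum_b\|g_b\|_2^2=\|g\|_2^2$. The evolution $u_b$ of the $b$-th term satisfies
\[
|u_b(t,y)|=\big|(U_G(L^2t)g_b)(Ly-2tLGb)\big| .
\]
Hence $\|u_b\|_r\le L^{-2/r}\cP\|g_b\|_2$ on $I\times\T^n$. Also $u_b(t,y+j/L)=e(b\cdot j/L)u_b(t,y)$ for $j\in\Z^n$. The Hausdorff--Young inequality on $(\Z/L\Z)^n$, followed by the Minkowski and H\"older inequalities, gives
\[
\Big\|\sum_bu_b\Big\|_r\le\Big(\sum_b\|u_b\|_r^{r'}\Big)^{1/r'}\le L^{n\alpha}\Big(\sum_b\|u_b\|_r^2\Big)^{1/2}\le L^{n\alpha-\frac2r}\cP\|g\|_2.\qedhere
\]
\end{proof}

For bounded compactly supported functions $F,H$ on $\R\times M$ define
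\[
\cB(F,H)=\Big\langle\int U_Q(-t)F(t)\dd t,\int U_Q(-s)H(s)\dd s\Big\rangle_{L^2(M)} .
\]
The next lemma replaces the fixed-time dispersive estimate, which is false on $M$. Its geometric input, also used in \cite{Yang}, is that two space-time points at separated times determine a wave packet.

\begin{lemma}\label{lem:disp}
Let $I,J$ be intervals of length $h\le1$ at distance $\lambda\ge h$. If $F$ is supported in $I\times M$ and $H$ in $J\times M$, then
\[
|\cB(F,H)|\lesssim\cP^2h^{\frac2r-n\alpha}\lambda^{-m\alpha}\|F\|_{L^{r'}(I\times M)}\|H\|_{L^{r'}(J\times M)} .
\]
\end{lemma}

\begin{proof}
By time translation assume $I,J\subset[0,3\lambda]$. For $z=(x_0,\xi)\in\R^{2m}$ let
\[
\varphi_z(t)=U_A(t)\big[2^{m/4}e(\xi\cdot x)e^{-\pi|x-x_0|^2}\big],\qquad
\psi_z(t,x)=\lambda^{-m/4}\varphi_z(t/\lambda,x/\sqrt\lambda).
\]
Then $\psi_z(t)=U_A(t)\psi_z(0)$. By Plancherel's theorem and unitarity,
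\begin{equation}\label{eq:frame}
\int|\langle f,\psi_z(t)\rangle|^2\dd z=\|f\|^2_{L^2(\R^m)}\qquad\text{for every }t.
\end{equation}
For $0\le t\le3$ the formula for the evolution of a Gaussian gives $|\varphi_z(t,x)|\lesssim e^{-c|x-x_0-2tA\xi|^2}$. If $|t-s|\ge1$, the linear map $z\mapsto(x_0+2tA\xi,\,x_0+2sA\xi)$ has Jacobian $\gtrsim1$. Therefore
\begin{equation}\label{eq:two}
\int|\psi_z(t,x)|\,|\psi_z(s,x')|\dd z\lesssim\lambda^{-m/2}\qquad(t\in I,\ s\in J,\ x,x'\in\R^m).
\end{equation}

Put $F_z(t,y)=\int F(t,x,y)\overline{\psi_z(t,x)}\dd x$, and define $H_z$ in the same way. Polarizing \eqref{eq:frame} at $t=0$ gives
\[
\cB(F,H)=\int\Big\langle\int_IU_G(-t)F_z(t)\dd t,\int_JU_G(-s)H_z(s)\dd s\Big\rangle_{L^2(\T^n)}\dd z .
\]
By the dual form of Lemma \ref{lem:short},
\[
|\cB(F,H)|\lesssim\cP^2h^{\frac2r-n\alpha}X_{r'},\qquad
X_a:=\int\|F_z\|_{L^a(I\times\T^n)}\|H_z\|_{L^a(J\times\T^n)}\dd z .
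\]
The Cauchy--Schwarz inequality and \eqref{eq:frame} give $X_2\le\|F\|_2\|H\|_2$. Fubini's theorem and \eqref{eq:two} give $X_1\lesssim\lambda^{-m/2}\|F\|_1\|H\|_1$. Now $X_a$ is the $L^1_zL^a_{t,y,s,y'}$ norm of the bilinear expression $F_z(t,y)H_z(s,y')$. Since $\frac1{r'}=2\alpha+\frac{1-2\alpha}2$, bilinear complex interpolation yields $X_{r'}\lesssim\lambda^{-m\alpha}\|F\|_{r'}\|H\|_{r'}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lift}]
By duality it suffices to show $\cB(F,F)\lesssim\cP^2\|F\|^2_{\ell^{\sigma'}L^{q'}L^{r'}}$.

\underline{One time interval.} Let $F$ be supported in $[0,1]\times M$. Put
\[
w(t)=\|F(t)\|_{r'},\qquad w_I=\Big(\frac1{|I|}\int_Iw^{r'}\Big)^{1/r'} .
\]
We use a Whitney decomposition in time, in the manner of \cite{KT,TVV}. Up to a null set, $[0,1]^2$ is a disjoint union of dyadic squares $I\times J$ with $|I|\le\operatorname{dist}(I,J)\le2|I|$, and each interval has at most three partners. Lemma \ref{lem:disp} and $2-d\alpha=2/q'$ give
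\[
\cB(F,F)\lesssim\cP^2\sum_{I\text{ dyadic}}|I|^{2/q'}w_I^2 .
\]
Let $w^*(t)=\sup_{I\ni t}w_I$ and $\Omega_j=\{w^*>2^j\}$. If $2^j<w_I\le2^{j+1}$, then $I\subset\Omega_j$. The set $\Omega_j$ contains at most $|\Omega_j|/h$ dyadic intervals of length $h$, and none with $h>|\Omega_j|$. As $2/q'>1$, it follows that
\[
\sum_I|I|^{2/q'}w_I^2\lesssim\sum_j2^{2j}|\Omega_j|^{2/q'}\le\Big(\sum_j2^{jq'}|\Omega_j|\Big)^{2/q'}\lesssim\|w^*\|_{q'}^2\lesssim\|w\|_{q'}^2 .
\]
The last step is the maximal theorem, which applies because $q'>r'$.

\underline{All times.} Let $F_\gamma=\mathbf 1_{[\gamma,\gamma+1)}F$ and $b_\gamma=\|F_\gamma\|_{L^{q'}L^{r'}}$. Note that $\|F_\gamma\|_{r'}\le b_\gamma$. For $|\gamma-\gamma'|\le1$ use the first step and the Cauchy--Schwarz inequality. Otherwise use Lemma \ref{lem:disp} with $h=1$. In both cases
\[
|\cB(F_\gamma,F_{\gamma'})|\lesssim\cP^2(1+|\gamma-\gamma'|)^{-2/\sigma}b_\gamma b_{\gamma'} .
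\]
Since $2<\sigma<\infty$, the discrete Hardy--Littlewood--Sobolev inequality bounds the sum over $\gamma,\gamma'$ by a constant times $\cP^2\|b\|_{\ell^{\sigma'}}^2$, as in \cite{HP}.
\end{proof}

\begin{remark}\label{rem:six}
On the cylinder, Lemma \ref{lem:disp} holds with a finite constant exactly when $r<6$. To see this, take $Q=\xi^2-k^2$, a Gaussian solution $\psi$ on $\R$, and a function $f$ on $[0,1]\times\T$. For $F=\psi(t,x)f(t,y)$ and $H=\psi(t,x)f(t-2,y)$, the quantity $\cB(F,H)$ is a positive constant times $\|\int U_G(-t)f\dd t\|_2^2$. So the lemma implies the periodic $L^r$ estimate, which fails for $r\ge6$ \cite{Bourgain}. This does not disprove Theorem \ref{thm:1} for $r\ge 6$.

All the arguments above preserve the restriction $|k|\le N$. Under that restriction the periodic $L^6$ constant is $O((\log N)^{1/6})$ for $N\ge2$, see \cite{Wei}. Hence such data satisfy
\[
\|e^{it\square}\phi\|_{\ell^6L^3L^6}\lesssim(\log N)^{1/6}\|\phi\|_2 ,
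\]
with no restriction on $\xi$.
\end{remark}

\section{General quadratic symbols: Proof of Theorem \ref{thm:2}}\label{sec:3}

Lemma \ref{lem:per} does not cover indefinite forms. For these we prove the following.

\begin{proposition}\label{prop:binary}
Let $G$ be a binary quadratic form with integer coefficients and no zero in $\Z^2\setminus\{0\}$. Then $\cP(G,p)<\infty$ for $2<p<4$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:2}]
\underline{Proof of (a).} Suppose $\det A=0$, and rotate $\R^m$ so that the first basis vector lies in $\ker A$. For data $\phi_1(x_1)e^{-|x'|^2}$, the factor $\phi_1$ does not evolve. The assumed bound would give $\|\phi_1\|_r\lesssim\|\phi_1\|_2$, which is false. So $A$ is invertible.

Suppose that the infimum in \eqref{eq:N} is zero. Given $K\ge1$, choose $k\ne0$ with $|G(k)|\le(10K)^{-2}$, and let $g=\sum_{j=1}^Ke(jk\cdot y)$. For $0\le t\le1$ we have $|U_G(t)g|\ge K/2$ wherever $\operatorname{dist}(k\cdot y,\Z)\le(100K)^{-1}$. Thus $\|U_G(t)g\|_r\gtrsim K^\alpha\|g\|_2$. The data $e^{-|x|^2}g(y)$ give a contradiction as $K\to\infty$.

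\underline{Proof of (b).} The form $G$ is nondegenerate. Otherwise Dirichlet's approximation theorem would give nonzero lattice points arbitrarily close to $\ker G$, contradicting \eqref{eq:N}.

Suppose $G$ is indefinite and $n\ge5$. By Margulis' theorem \cite{Margulis}, a nondegenerate indefinite form in at least three variables that is not a multiple of a rational form takes arbitrarily small values on $\Z^n\setminus\{0\}$. By Meyer's theorem \cite[Chapter IV]{Serre}, an indefinite rational form in at least five variables has a nontrivial integer zero. Either conclusion contradicts \eqref{eq:N}.

So a non-exceptional $G$ is either definite or a multiple of a form as in Proposition \ref{prop:binary}. In both cases $\cP(G,r)<\infty$ for $2\le r<2+\frac4n$. Proposition \ref{prop:lift} gives \eqref{eq:main} for the allowed $r>p_d$. Such $r$ exist because $2<p_d<2+\frac4n$. Interpolation with mass conservation gives the remaining $r$.

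\underline{Proof of (c).} Closed geodesics have directions $(0,k)$ with $k\in\Z^n\setminus\{0\}$. Such a direction is null when $\Gamma(k)=0$, where $\Gamma$ is the lower right block of $Q^{-1}$. The matrix $\Gamma$ is rational and $\det\Gamma=\det A/\det Q$. If $\det A=0$, then $\Gamma$ has a nonzero integer vector in its kernel. If $\det A\ne0$, then $\Gamma=G^{-1}$ and $\Gamma(Gk)=G(k)$, so $\Gamma$ has a nontrivial integer zero exactly when $G$ does. Since $G(\Z^n)$ is discrete, the absence of closed null geodesics is equivalent to \eqref{eq:N}. Now apply (a) and (b).
\end{proof}

It remains to prove Proposition \ref{prop:binary}. The method is the one Yang \cite[Theorem 1.5]{Yang} devised for $k_1^2+k_2^2$, using residue classes modulo powers of $3$ and building on \cite{DFGGL}. The weights, the splitting and the recursion below follow his scheme. What we add is that positivity can be dropped: it is enough that $G$ has no nontrivial zero modulo one odd prime. We give the argument in full.

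The discriminant of $G$ is not a square, so it is a quadratic nonresidue modulo some odd prime $\ell$. Then $G$ has no nontrivial zero in $\F_\ell^2$. Put $\langle k,k'\rangle=G(k+k')-G(k)-G(k')$. A \emph{direction} $\theta$ is one of the $\ell+1$ lines through $0$ in $\F_\ell^2$, which we identify with a fixed integer vector spanning it. Let $\theta^\perp$ be the orthogonal direction. As $\langle\theta,\theta\rangle=2G(\theta)\not\equiv0$, we have $\theta^\perp\ne\theta$.

A \emph{cell} of level $j\ge0$ is a coset of $\ell^j\Z^2$ in $\Z^2$. Its \emph{children} are the cells of level $j+1$ that it contains. A \emph{$\theta$-row} of level $j$ is a set
\begin{equation}\label{eq:row}
R=\bigcup_{c\in\F_\ell}R_c,\qquad R_c=k_0+\ell^jc\,\theta+\ell^{j+1}\Z^2 .
\end{equation}

Write $p=2s$ and $s=1+\delta$, so that $0<\delta<1$. Fix $N$, and consider waves $u=\sum a_ke(k\cdot y-tG(k))$ with at most $N$ nonzero coefficients. Integrals are over $(t,y)\in\T^3$ unless indicated. For $V\subset\Z^2$, let $u_V$ be the sum over $k\in V$, and put $\rho_V=|u_V|^2$, $\mu_V=\int\rho_V$ and $\mu=\mu_{\Z^2}$. Cells and rows with $\mu_V=0$ are omitted. Define
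\[
S_R=\sum_c\rho_{R_c},\qquad\Delta_R=\rho_R-S_R,\qquad g_j=\sum_\tau\rho_\tau,\qquad D_j^\theta=\sum_R\Delta_R,
\]
where $\tau$ runs over the cells and $R$ over the $\theta$-rows of level $j$. Two distinct children of a cell lie in exactly one row. Hence
\[
g_j=g_{j+1}+\sum_\theta D_j^\theta,\qquad g_0=|u|^2,\qquad g_j=\mu\quad\text{for large }j .
\]
Note that $|\Delta_R|\le\ell S_R$ and $|D_j^\theta|\le\ell g_{j+1}$. Quotients below are read as $0$ where the denominator vanishes. Put
\[
E_\theta(u)=\delta\sum_{j\ge0}\int g_{j+1}^{\delta-1}|D_j^\theta|^2,\qquad
\Phi(z)=\Big(\sum_cz_c\Big)^s-\sum_cz_c^s\quad(z_c\ge0).
\]
Let $K$ be the least constant such that
\[
\int\Phi\big((\rho_{R_c})_c\big)\le K\,\Phi\big((\mu_{R_c})_c\big)
\]
for all such waves and all rows. Since $\rho_V\le N\mu_V$ and $\Phi$ is nondecreasing in each variable, $K\le N^s<\infty$. Let $\kappa=4/(5-\delta)<1$.

\begin{lemma}\label{lem:E}
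For every direction $\theta$, we have $E_\theta(u)\le\kappa K\mu^s$.
\end{lemma}

\begin{lemma}\label{lem:K}
We have $K\le1+\kappa K$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:binary}]
Multiplying the inequality $a^\delta\le b^\delta+\delta b^{\delta-1}(a-b)$ by $a\ge0$ gives
\begin{equation}\label{eq:beta}
\beta(a,b):=a^s-b^s-sb^\delta(a-b)\le\delta b^{\delta-1}(a-b)^2 .
\end{equation}
Apply this with $a=g_j$ and $b=g_{j+1}$. The function $g_{j+1}$ is invariant under translations of $y$ by $\ell^{-j-1}\Z^2$. The spatial frequencies of $D_j^\theta$ lie in $\ell^j(c\theta+\ell\Z^2)$ with $c\not\equiv0$. Averaging over these translations therefore annihilates $D_j^\theta$, and also $D_j^\theta D_j^{\theta'}$ for $\theta\ne\theta'$. Summing in $j$ and using the two lemmas, we get
\[
\int|u|^p\le\mu^s+\sum_\theta E_\theta(u)\le\Big(1+\frac{(\ell+1)\kappa}{1-\kappa}\Big)\mu^s=\Big(1+\frac{8(\ell+1)}{4-p}\Big)\mu^s .
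\]
The constant does not depend on $N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:E}]
In this proof, rows are $\theta$-rows, and $\theta^\perp$-rows are called \emph{columns}. We say that $e(\xi\cdot y-\omega t)$ has frequency $(\xi,\omega)$.

\underline{One row.} Let $R$ be as in \eqref{eq:row}. If $\xi=k-k'$ and $\omega=G(k)-G(k')$, then $\omega-\langle k_0,\xi\rangle=G(k-k_0)-G(k'-k_0)$. So the frequencies of $u_{R_c}\overline{u_{R_{c'}}}$ satisfy
\begin{equation}\label{eq:coset}
\xi\equiv\ell^j(c-c')\theta\pmod{\ell^{j+1}},\qquad
\omega-\langle k_0,\xi\rangle\equiv\ell^{2j}(c^2-c'^2)G(\theta)\pmod{\ell^{2j+1}} .
\end{equation}
For $c=c'$ these congruences define a subgroup $\Lambda_R$ of $\Z^3$. The function $S_R$ is invariant under the annihilator of $\Lambda_R$, so every bounded function of $S_R$ has spectrum in $\Lambda_R$. Since $\ell$ is odd and $G(\theta)\not\equiv0$, different ordered pairs $c\ne c'$ give different cosets of $\Lambda_R$. Thus the corresponding products are orthogonal with respect to any bounded weight that is a function of $S_R$. By monotone convergence,
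\[
\int S_R^{\delta-1}\Delta_R^2=\int S_R^s\sum_c\pi_c(1-\pi_c),\qquad\pi_c=\rho_{R_c}/S_R .
\]
The binomial series gives $1-\pi_c^\delta\ge\delta(1-\pi_c)+\frac{\delta(1-\delta)}2(1-\pi_c)^2$. Also
\[
\sum_c\pi_c(1-\pi_c)^2=\frac12\sum_{c\ne c'}\pi_c\pi_{c'}(2-\pi_c-\pi_{c'})\ge\frac12\sum_c\pi_c(1-\pi_c).
\]
Hence $\Phi(\pi)=\sum\pi_c(1-\pi_c^\delta)\ge\kappa^{-1}\delta\sum\pi_c(1-\pi_c)$, and
\begin{equation}\label{eq:onerow}
\delta\int S_R^{\delta-1}\Delta_R^2\le\kappa K\,\Phi\big((\mu_{R_c})_c\big).
\end{equation}

\underline{Orthogonality between rows.} Define weights by $W_{\Z^2}=1$ and
\[
W_{\tau'}=W_\tau\,\mu_{\tau'}/\mu_C,\qquad W_R=W_\tau\,\mu_R/\mu_\tau .
\]
Here $\tau'$ is a child of $\tau$, $C$ is the column containing $\tau'$, and $R\subset\tau$ is a row; both $C$ and $R$ have the level of $\tau$.

Fix $j$ and bounded functions $f_R$ for the rows of level $j$. Suppose that $(\xi,\omega)$ lies in the spectrum of $f_R(S_R)\Delta_R$. By \eqref{eq:coset}, $\xi=\ell^j\xi'$, where $\xi'$ spans $\theta$ modulo $\ell$, and
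\[
R\subset\mathcal L:=\{k:\ell^j\langle k,\xi'\rangle\equiv\omega\ \ (\mathrm{mod}\ \ell^{2j})\}.
\]
If $k,k'\in\mathcal L$ and $k-k'=\ell^iw$ with $i<j$, then $\langle w,\theta\rangle\equiv0\pmod\ell$. So inside any cell of level $i<j$, the set $\mathcal L$ meets at most one column. By induction on $i\le j$, the weights of the cells of level $i$ meeting $\mathcal L$ sum to at most $1$. Hence $\sum_{R\subset\mathcal L}W_R\le1$. The Cauchy--Schwarz inequality at each frequency and Parseval's identity give
\begin{equation}\label{eq:orth}
\int\Big|\sum_Rf_R(S_R)\Delta_R\Big|^2\le\sum_RW_R^{-1}\int|f_R(S_R)\Delta_R|^2 .
\end{equation}

For $\lambda>0$ put $b_R=S_R/W_R$ and split $D_j^\theta=X+Y$, where
\[
X=\sum_R\frac{\lambda\Delta_R}{\lambda+b_R},\qquad Y=\sum_R\frac{b_R\Delta_R}{\lambda+b_R}.
\]
Since $g_{j+1}=\sum_RS_R$, the Cauchy--Schwarz inequality gives
\[
\frac{|D_j^\theta|^2}{\lambda+g_{j+1}}\le\frac{X^2}\lambda+\frac{Y^2}{g_{j+1}},\qquad
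\frac{Y^2}{g_{j+1}}\le\sum_RW_R^{-1}\frac{b_R\Delta_R^2}{(\lambda+b_R)^2}.
\]
Estimating $X$ by \eqref{eq:orth}, we obtain
\[
\int\frac{|D_j^\theta|^2}{\lambda+g_{j+1}}\le\sum_RW_R^{-1}\int\frac{\Delta_R^2}{\lambda+b_R}.
\]
Multiply by $\lambda^{\delta-1}$ and integrate in $\lambda$, using $\int_0^\infty\lambda^{\delta-1}(\lambda+b)^{-1}\dd\lambda=c_\delta b^{\delta-1}$. Together with \eqref{eq:onerow} this yields
\begin{equation}\label{eq:level}
\delta\int g_{j+1}^{\delta-1}|D_j^\theta|^2\le\kappa K\sum_RW_R^{-\delta}\,\Phi\big((\mu_{R_c})_c\big).
\end{equation}

\underline{Summation over levels.} Let $Z_j=\sum W_\tau^{-\delta}\mu_\tau^s$, summed over the cells of level $j$. Fix such a cell $\tau$, and let $R$, $C$, $\tau'$ run over its rows, columns and children. We have
\[
\sum_RW_R^{-\delta}\mu_R^s=W_\tau^{-\delta}\mu_\tau^s .
\]
Since $\theta^\perp\ne\theta$, the children are exactly the sets $R\cap C$. Jensen's inequality with the probabilities $\mu_R/\mu_\tau$ gives
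\[
\sum_RW_R^{-\delta}\sum_c\mu_{R_c}^s
=W_\tau^{-\delta}\sum_C\sum_R\Big(\frac{\mu_R}{\mu_\tau}\Big)^{-\delta}\mu_{R\cap C}^s
\ge W_\tau^{-\delta}\sum_C\mu_C^s=\sum_{\tau'}W_{\tau'}^{-\delta}\mu_{\tau'}^s .
\]
So the sum on the right of \eqref{eq:level} is at most $Z_j-Z_{j+1}$. As $Z_0=\mu^s$, summing in $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:K}]
Let $R$ be a $\theta$-row of level $i$ with base point $k_0$. The substitution $k=k_0+\ell^ik'$ changes the functions $\rho_{R_c}$ by one common measure-preserving map of $\T^3$, namely $(t,y)\mapsto(\ell^{2i}t,\ell^i(y-2tGk_0))$. So we may assume $R_c=c\theta+\ell\Z^2$. Write $u_c=u_{R_c}$ and $\mu_c=\mu_{R_c}$. Let $g_{c,j}$ and $D_{c,j}^{\theta'}$ be the functions $g_j$ and $D_j^{\theta'}$ of the wave $u_c$. Then $g_{c,1}=\rho_{R_c}$, and $g_{c,j}=\mu_c$ for large $j$. For $j\ge1$ put
\[
\tilde g_{c,j}=g_{c,j+1}+D_{c,j}^{\theta^\perp}.
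\]
This function is nonnegative, being the sum of $\rho_C$ over the $\theta^\perp$-rows $C\subset R_c$ of level $j$.

\underline{Directions other than $\theta^\perp$.} We first claim that bounded, nonnegative, pairwise independent random variables $X_c$ satisfy
\begin{equation}\label{eq:indep}
\E\,\Phi\big((X_c)_c\big)\le\Phi\big((\E X_c)_c\big).
\end{equation}
Put $b_c=\sum_{c'\ne c}\E X_{c'}$ and $f_c(a)=a(a+b_c)^\delta-a^s$. Write $\Phi(X)=\sum_cX_c\big[(\sum_{c'}X_{c'})^\delta-X_c^\delta\big]$. Conditioning the $c$-th term on $X_c$ and using Jensen's inequality gives $\E\Phi(X)\le\sum_c\E f_c(X_c)$. With $v=a/(a+b_c)$,
\[
f_c''(a)=\delta a^{\delta-1}\big[2v^{1-\delta}-(1-\delta)v^{2-\delta}-(1+\delta)\big].
\]
The bracket increases on $[0,1]$ and vanishes at $v=1$. Thus $f_c$ is concave, and \eqref{eq:indep} follows.

For $j\ge1$, the frequencies of $g_{c,j}$ have the form $(\ell^j\xi',\omega)$ with $\omega\equiv\ell^jc\langle\theta,\xi'\rangle\pmod{\ell^{j+1}}$. Translate $(t,y)$ by $\ell^{-j-1}(h_1,2h_2G\theta)$, where $h_1,h_2$ are independent and uniform on $\{0,\dots,\ell-1\}$. This multiplies the mode above by $e\big((h_2-ch_1)\langle\theta,\xi'\rangle/\ell\big)$. For fixed $(t,y)$, the translated value $X_c$ of $g_{c,j}$ therefore depends only on $h_2-ch_1$ modulo $\ell$. So the $X_c$ are pairwise independent. Taking the mean retains exactly the modes with $\langle\theta,\xi'\rangle\equiv0$, so $\E X_c=\tilde g_{c,j}(t,y)$. By \eqref{eq:indep},
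\begin{equation}\label{eq:step1}
\int\Phi\big((g_{c,j})_c\big)\le\int\Phi\big((\tilde g_{c,j})_c\big).
\end{equation}

\underline{The direction $\theta^\perp$.} The function $(w,z)\mapsto w^{\delta-1}z^2$ is convex for $w>0$, because its Hessian has nonnegative diagonal and determinant $2\delta(1-\delta)w^{2\delta-4}z^2$. Taylor's formula gives
\[
\beta(a,b)=s\delta\int_0^1(1-v)\big(b+v(a-b)\big)^{\delta-1}(a-b)^2\dd v .
\]
Hence $\beta$ is jointly convex on $[0,\infty)^2$. It is also homogeneous of degree $s$. With $\eta_c=\mu_c/\mu_R$, it follows that
\[
\beta\Big(\sum a_c,\sum b_c\Big)\le\sum\eta_c^{-\delta}\beta(a_c,b_c).
\]
Now expand each power in $\Phi((\tilde g_{c,j})_c)$ around $(g_{c,j+1})_c$. The linear terms integrate to zero, by averaging in $y$ over $\ell^{-j-1}\Z^2$. Using the last inequality and then \eqref{eq:beta}, we get
\[
\int\Phi\big((\tilde g_{c,j})_c\big)-\int\Phi\big((g_{c,j+1})_c\big)
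\le\sum_c(\eta_c^{-\delta}-1)\,\delta\int g_{c,j+1}^{\delta-1}|D_{c,j}^{\theta^\perp}|^2 .
\]
Combine this with \eqref{eq:step1}, sum over $j\ge1$, and apply Lemma \ref{lem:E} to each $u_c$:
\[
\int\Phi\big((\rho_{R_c})_c\big)\le\Phi\big((\mu_c)_c\big)+\kappa K\sum_c(\eta_c^{-\delta}-1)\mu_c^s=(1+\kappa K)\,\Phi\big((\mu_c)_c\big).\qedhere
\]
\end{proof}

\section{Sharp loss in every signature: Proof of Theorem \ref{thm:3}}\label{sec:4}

Write $y=(y',y'')\in\T^{n-\nu}\times\T^\nu$, where $y''$ collects the periodic variables with the less frequent sign. Write $k=(k',k'')$ accordingly, and put $\alpha=\frac12-\frac1p$. The null example and the use of Bernstein's inequality below follow \cite{CZ}. For \eqref{eq:3b} we instead treat $y''$ as a Euclidean variable. The resulting symbol is indefinite, which Theorem \ref{thm:2} allows.

\begin{proof}[Proof of Theorem \ref{thm:3}]
\underline{Lower bounds.} Consider any $D$ of the variables, and let $\widehat\psi=\mathbf 1_{[-L,L]^D}$ with $L\ge1$. The solution is $\gtrsim L^D$ in modulus for $0\le t\le cL^{-2}$, within distance $c/L$ of the origin. Its $L^p$ norm over $0\le t\le L^{-2}$ is therefore $\gtrsim L^{D\alpha-2/p}\|\psi\|_2$. With $D=d$ and $L=N$ we get $S_p(N,T)\gtrsim N^{d\alpha-2/p}$ for $T\ge N^{-2}$.

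The function $g=\prod_{i\le\nu}\sum_{|j|\le N}e(j(y_i'+y_i''))$ is stationary, and $\|g\|_p\gtrsim N^{\nu\alpha}\|g\|_2$. Multiply it by $\psi$ in the other $D=d-2\nu$ variables, with $L=T^{-1/2}$. This gives
\[
S_p(N,T)\gtrsim(NT)^{\nu\alpha}\,T^{\frac1p-\frac{d\alpha}2}\qquad(N^{-2}\le T\le1).
\]
At $p=p_d$ we have $\alpha=\frac1{d+2}$ and $d\alpha=\frac2p$. These examples prove the lower bounds in \eqref{eq:3a} and \eqref{eq:3b}.

\underline{Upper bound in \eqref{eq:3a}.} Let $\phi=P_{\le N}\phi$ and $u=U_Q(t)\phi$. Expand $u=\sum_{k''}e(k''\cdot y'')u_{k''}$. Up to a unimodular factor depending on $t$, each $u_{k''}$ is a solution on $\R^m\times\T^{n-\nu}$ whose periodic form is definite. Take $p=p_*:=2+\frac4{d-\nu}$. Bernstein's inequality in $y''$, Minkowski's inequality and Theorem \ref{thm:2}(b) give, for $0\le t\le1$,
\[
\|u\|_{p}\lesssim N^{\nu\alpha}\Big(\sum_{k''}\|u_{k''}\|_{p}^2\Big)^{1/2}\lesssim N^{\nu\alpha}\|\phi\|_2 .
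\]
At $p_*$ the two terms in \eqref{eq:3a} coincide. Interpolation with $S_2(N,1)\le1$ and $S_\infty(N,1)\lesssim N^{d/2}$ gives all other $p$.

\underline{Upper bound in \eqref{eq:3b}.} Let $p=p_d$, and take all norms over $0\le t\le T$. By Theorem \ref{thm:2}(b) we may assume $\nu\ge1$. Divide the frequencies $k''\in[-N,N]^\nu$ among $J\lesssim(1+NT)^\nu$ cubes $\mathcal C$ from a grid of side $\lceil1/T\rceil$. Write $\phi=\sum\phi_{\mathcal C}$ and $u=\sum u_{\mathcal C}$ accordingly. Let $V_{\mathcal C}$ be a de la Vall\'ee Poussin multiplier in $y''$, equal to $1$ on $\mathcal C$ and supported in a fixed dilate of $\mathcal C$. The map $(f_{\mathcal C})\mapsto\sum V_{\mathcal C}f_{\mathcal C}$ is bounded from $\ell^2L^2$ to $L^2$ and from $\ell^1L^\infty$ to $L^\infty$. Interpolating as in \cite{TVV}, we get
\[
\|u\|_p\lesssim\Big(\sum\|u_{\mathcal C}\|_p^{p'}\Big)^{1/p'}\le J^\alpha\Big(\sum\|u_{\mathcal C}\|_p^2\Big)^{1/2}.
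\]
It remains to show that $\|u_{\mathcal C}\|_p\lesssim\|\phi_{\mathcal C}\|_2$.

By a Galilean transformation we may assume $|k''|\lesssim1/T$ on $\mathcal C$. Fix $\chi\in C_c^\infty(\R^\nu)$ whose integer translates sum to $1$. Regard $f=\chi(y'')\phi_{\mathcal C}$ as a function on $\R^{m+\nu}\times\T^{n-\nu}$, and let $\widetilde U$ be the flow with symbol $Q$ on that space. Then $u_{\mathcal C}$ is the periodization of $\widetilde U(t)f$ in $y''$. By H\"older's inequality,
\[
\|u_{\mathcal C}\|_p\lesssim\big\|(1+|y''|^2)^\nu\,\widetilde U(t)f\big\|_p .
\]
We have $y_i''\widetilde U(t)=\widetilde U(t)(y_i''+ct\,\partial_{y_i''})$ for a constant $c$. Hence the function on the right is a finite linear combination of terms
\[
t^j\,\widetilde U(t)\big[(y'')^a\partial_{y''}^bf\big],\qquad|b|\le j .
\]
The periodic form of $\widetilde U$ is definite, so Theorem \ref{thm:2}(b) applies. It bounds the $L^p$ norm of each term by a constant times $T^jT^{-|b|}\|\phi_{\mathcal C}\|_2\le\|\phi_{\mathcal C}\|_2$.
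\end{proof}

\section{Summary and Open problems}\label{sec:5}

The table compares our hyperbolic estimates with the closest earlier ones.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Setting}&\textbf{Estimate}&\textbf{Reference}\\ \hline
$\R\times\T$, $\square$&local $L^4$, no loss&\cite{DFZ}\\ \hline
$\R\times\T$, $\square$&$\ell^{2q}L^qL^r$ for $r<6$, no loss&Theorem \ref{thm:1}\\ \hline
$\R\times\T^2$, $\xi^2+k_1^2-k_2^2$&$L^{10/3}$, loss $N^{1/5}$&\cite{CZ}\\ \hline
$\R^m\times\T^n$, rational, $n\ne3,4$&no loss in $L^{p_d}$ iff no closed null geodesic&Theorem \ref{thm:2}\\ \hline
$\R^m\times\T^n$, coefficients $\pm1$&exact loss in every $L^p$, $p\ge2$&Theorem \ref{thm:3}\\ \hline
\end{tabular}
\end{center}

Two questions are not settled here. The first is whether Theorem \ref{thm:1} holds for $6\le r<\infty$. Testing on product data shows that this would give a lossless $L^q_tL^r_y$ estimate on $\T$ with $r\ge6$, and we know of no such estimate. By Remark \ref{rem:six}, the present method cannot supply one.

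The second is whether \eqref{eq:N} is sufficient for the exceptional forms. These are the indefinite binary forms with badly approximable null directions that are not multiples of rational forms, and the multiples of indefinite rational forms in three or four variables with no nontrivial integer zero. By Proposition \ref{prop:lift}, the critical estimate for such a form would follow from $\cP(G,r)<\infty$ for a single $r>p_d$.

\end{document}
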